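# A short proof of the geometric construction of Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Xu and Yang proved that the equivariant K-group of a generalized Steinberg variety is an affine $q$-Schur algebra, and that its top Borel–Moore homology is a Schur algebra. We deduce both theorems, in integral form, from two short lemmas about the correspondence between $T^*(G/P)$ and $T^*(G/B)$. The proof applies to every connected reductive group and gives a closed formula for the isomorphisms.

## 1. The theorem

### Notation

Let $G$ be a connected complex reductive group with Lie algebra $\mathfrak g$, maximal torus $T$ and Borel subgroup $B\supset T$. Let $X$ be the character lattice, $\Phi^+$ the roots of $B$, and $W$ the Weyl group with simple reflections $S$.

A subset $J\subset S$ determines a subgroup $W_J$ with longest element $w_J$ and positive roots $\Phi_J^+$. It also determines a parabolic subgroup $P_J\supset B$, whose unipotent radical has Lie algebra $\mathfrak n_J$. Put $N_J=|\Phi_J^+|=\ell(w_J)$ and $\omega_J=\sum_{\alpha\in\Phi_J^+}\alpha$.

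Let $A=\mathbb Z[q^{\pm1}]$ and $R=A[X]$. The affine Hecke algebra $\mathcal H$ has $A$-basis $H_we^\lambda$ ($w\in W$, $\lambda\in X$) and contains $R$ as a subalgebra. Its relations are $H_vH_w=H_{vw}$ when lengths add and, for $s=s_\alpha\in S$,
$$(H_s-q^{-1})(H_s+q)=0,\qquad e^\lambda H_s-H_se^{s\lambda}=(q^{-1}-q)\frac{e^\lambda-e^{s\lambda}}{1-e^{-\alpha}}.$$
Put
$$x_J=\sum_{w\in W_J}(-q)^{\ell(w)-N_J}H_w .$$

On the geometric side, put
$$M_J=G\times^{P_J}\mathfrak n_J=T^*(G/P_J),\qquad Z_{IJ}=M_I\times_{\mathfrak g}M_J .$$
We write $\mathfrak n$, $M$, $Z$ when the indices are empty. Let $O_w\subset G/B\times G/B$ be the orbit of $(B,wB)$, let $Z_w$ be its preimage in $Z$, and let $C_w$ be the closure of $Z_w$.

Let $z\in\mathbb C^\times$ act on $\mathfrak g$ by $z^2$. Write $K(-)$ for the Grothendieck group of $G\times\mathbb C^\times$-equivariant coherent sheaves, with $q$ the tautological character of $\mathbb C^\times$. Put $K_{IJ}=K(Z_{IJ})$. Convolution $K_{IJ}\times K_{JL}\to K_{IL}$, written as juxtaposition, is associative and $A$-bilinear [CG, §5.2]. The diagonals give units $1_J\in K_{JJ}$. Let $\mathcal O(\lambda)$ denote pull-backs of the line bundle $G\times^B\mathbb C_\lambda$.

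As in [LXY], we start from the classical theorem for $Z$, which is needed even to state the result.

**Theorem A** (Kazhdan–Lusztig, Ginzburg; [KL], [CG, Theorem 7.2.5 and §7.6]). *There is an isomorphism of $A$-algebras $\mathcal H\cong K(Z)$ under which*
$$e^\lambda=[\mathcal O_{\Delta M}(\lambda)],\qquad H_s-q^{-1}=q\,[\mathcal O_{C_s}]\,e^{\alpha}\quad(s=s_\alpha\in S).$$

We use the normalization of [LXY]. The theorem is usually stated for a simply connected semisimple group $G_{sc}$, and the general case follows at once. Choose a central isogeny $G_{sc}\times T_0\to G$ with $T_0$ a torus. Both $T_0$ and the kernel act trivially on $Z$. So passing to $G_{sc}\times T_0$ tensors both sides with the character ring of $T_0$. Both sides are then compatibly graded by the characters of the kernel, and the parts of trivial degree are the two sides for $G$.

### Statement

Consider the correspondence
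$$M_J\xleftarrow{\ p_J\ }Y_J:=G\times^B\mathfrak n_J\xrightarrow{\ i_J\ }M .$$
Here $p_J$ is a fibre bundle with fibre $P_J/B$, and $i_J$ is a closed embedding. Thus $Y_J$ is a closed subvariety of both $Z_{J\emptyset}$ and $Z_{\emptyset J}$. Define
$$a_J=[\mathcal O_{Y_J}]\,e^{\omega_J}\in K_{J\emptyset},\qquad b_J=q^{N_J}[\mathcal O_{Y_J}]\in K_{\emptyset J}.$$
In particular $a_\emptyset=b_\emptyset=1$.

**Theorem 1.** *Let $I,J\subset S$.*

1. *There is an isomorphism of right $\mathcal H$-modules $x_J\mathcal H\to K_{J\emptyset}$ with $x_J\mapsto a_J$.*
2. *Convolution gives an isomorphism $K_{IJ}\to\operatorname{Hom}_{\mathcal H}(K_{J\emptyset},K_{I\emptyset})$.*

*Hence, for every finite family $(J_\gamma)$ of subsets of $S$, repetitions allowed, convolution gives an isomorphism of $A$-algebras*
$$K\Big(\bigsqcup_{\gamma,\nu}Z_{J_\gamma J_\nu}\Big)\ \cong\ \operatorname{End}_{\mathcal H}\Big(\bigoplus_\gamma x_{J_\gamma}\mathcal H\Big).$$
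*It sends $\xi\in K_{IJ}$ to the homomorphism $x_J\mathcal H\to x_I\mathcal H$ with $x_J\mapsto b_I\,\xi\,a_J$.*

Let $\gamma$ run over the $W$-orbits in a finite $W$-stable set of weights or coweights, and let $W_{J_\gamma}$ be the stabilizer of the antidominant element of $\gamma$. Then the two sides are the algebras $K^{\breve G}(Z_{\mathbf f})$ and $\widetilde{\mathbf S}_{\mathbf f}$ of [LXY], and $a_{J_\gamma}$ is their class $e^{\omega_\gamma}_{\gamma,1}$. So Theorem 1 contains both parts of [LXY, Theorem 5.21]. Their homological theorem [LXY, Theorem 3.11] is proved in Section 5.

### Earlier work and what is new

The type A constructions are due to Ginzburg [G], Ginzburg–Vasserot [GV] and Vasserot [V]. Luo, Xu and Yang [LXY] proved Theorem 1 when each simple factor of the derived group of $G$ is simply connected or $\mathrm{SO}_{2d+1}$. Their proof uses:

- convolution for locally closed subvarieties, with several transversality and local computations;
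- a filtration and a basis of $K_{IJ}$, obtained from the Pittie–Steinberg theorem;
- rank counts and Galois theory over the fraction field of the representation ring;
- a final argument to remove denominators.

Their 2026 sequel on unequal parameters [LXY2] adopts the same approach. I know of no other proof for general type.

There are related results. Douglass and Röhrle identified the rational top homology of $Z_{IJ}$ with a space of anti-invariants in $\mathbb QW$ [DR1], and computed the K-groups of a different family of generalized Steinberg varieties [DR2]. Chen and Dhillon [CD] deduced a categorical analogue from Bezrukavnikov's equivalence, without the $\mathbb C^\times$-equivariance that produces $q$.

What is new here is the proof, which uses none of the four items above. It rests on two lemmas:

- the map $\xi\mapsto b_I\xi a_J$ is injective, and its cokernel has no $A$-torsion;
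- $b_Ja_J=x_J$.

The only denominators that then arise are Poincaré polynomials. These lie in $A$, so the first lemma removes them. As by-products, the restriction on $G$ disappears, and the isomorphism, described as implicit in [LXY], is given by the pull–push formula (3) below.

The idea of comparing $Z_{IJ}$ with its preimage in $Z$ comes from [DR1]. The classes $a_J,b_J$ are analogues of the merges and splits of quiver Schur algebras (see [MS]). The leading-coefficient argument in Lemma 3 follows Macdonald's treatment of Hecke symmetrizers [M, §5.5].

## 2. Standard facts

For $s\in J$, pairing $w$ with $ws$ in the definition of $x_J$ shows that
$$x_J\in\mathcal H\,(H_s-q^{-1}),\qquad\text{hence}\qquad x_JH_s=-q\,x_J. \tag{1}$$
It follows that
$$x_J^2=\kappa_Jx_J\ \text{ with }\ 0\ne\kappa_J\in A,\qquad\text{and}\qquad\mathcal H/x_J\mathcal H\ \text{ is free over }A. \tag{2}$$
Indeed, $\kappa_J=(-q)^{-N_J}\sum_{w\in W_J}q^{2\ell(w)}$. Also, $x_J\mathcal H$ is spanned by the elements $x_JH_ve^\lambda$ with $v$ minimal in $W_Jv$. These involve disjoint sets of basis vectors, with unit coefficients.

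We use three textbook facts from equivariant K-theory.

**(K1) Thom isomorphism and Koszul complex** [CG, §§5.2, 5.4]. Let $T\subset B'\subset B$ be a closed subgroup, and let $V'\subset V\subset\mathfrak n$ be $B'$-stable subspaces. Restriction to the base point identifies $K(G\times^{B'}V)$ with $R$. For the embedding $G\times^{B'}V'\hookrightarrow G\times^{B'}V$, pull-back is then the identity of $R$. Direct image is multiplication by $\prod_\alpha(1-q^{-2}e^{-\alpha})$, where $\alpha$ runs over the weights of $V/V'$.

**(K2) Weyl character formula** [CG, §6.1]. For $f\in K(Y_J)=R$,
$$p_J^*\,p_{J*}f=\sum_{w\in W_J}w\bigg(\frac{f}{\prod_{\alpha\in\Phi_J^+}(1-e^\alpha)}\bigg).$$

**(K3) Cellular fibration lemma** [CG, Lemma 5.5.1]. Let $E\to G/B$ be an equivariant morphism. Let $U\subset E$ be an invariant open subset which, over $G/B$, has the form $G\times^{B'}V$ of (K1). Then
$$0\to K(E\setminus U)\to K(E)\to K(U)\to0$$
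is exact. (Pull-back from $G/B$ to $U$ is an isomorphism on all higher K-groups and factors through $E$. So the boundary map in the localization sequence vanishes.)

## 3. Two lemmas

Define
$$\Theta=\Theta_{IJ}:K_{IJ}\to\mathcal H,\qquad\Theta(\xi)=b_I\,\xi\,a_J.$$
The correspondences $Y_I$ and $Y_J$ give maps
$$Z_{IJ}\xleftarrow{\ p\ }\widetilde Z:=Y_I\times_{\mathfrak g}Y_J\xrightarrow{\ i\ }Z .$$
The map $i$ is a closed embedding. The map $p$ is a base change of $G/B\times G/B\to G/P_I\times G/P_J$, so it is a Zariski locally trivial bundle with fibre $P_I/B\times P_J/B$.

By the projection formula, convolution with $[\mathcal O_{Y_J}]$ is pull-back along one projection of $Y_J$ followed by direct image along the other. Applying this on both sides of $\xi$ gives
$$\Theta(\xi)=q^{N_I}\,(i_*p^*\xi)\,e^{\omega_J}. \tag{3}$$

Call an $A$-linear map *saturated* if it is injective and its cokernel is torsion-free over $A$. A composite of saturated maps is saturated.

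**Lemma 2.** *The map $\Theta_{IJ}$ is saturated.*

*Proof.* Since $q$ and $e^{\omega_J}$ are invertible, it suffices by (3) to treat $i_*$ and $p^*$.

*The map $i_*$.* Over the orbit $O_w=G/B'$, where $B'=B\cap wBw^{-1}$, the map $i$ is the embedding
$$G\times^{B'}(\mathfrak n_I\cap w\mathfrak n_J)\hookrightarrow G\times^{B'}(\mathfrak n\cap w\mathfrak n).$$
By (K1), its direct image $R\to R$ is multiplication by a product of elements $\epsilon=1-q^{-2}e^{-\alpha}$ with $\alpha\in\Phi^+$.

For any $c\in A$, such an $\epsilon$ is not a zero divisor in $R/cR=(A/cA)[X]$. Indeed, an element killed by $\epsilon$ has finite support invariant under translation by $\alpha$, so it is zero. Therefore $cf=\epsilon g$ with $c\neq0$ forces $g\in cR$, and then $f\in\epsilon R$. So multiplication by $\epsilon$ is saturated, and $i_*$ is saturated over each orbit.

Now filter $G/B\times G/B$ by closed subsets, adding one orbit at a time, and take preimages in $\widetilde Z$ and $Z$. Apply (K3) to the first projections to $G/B$. This gives finite filtrations of $K(\widetilde Z)$ and $K(Z)$ with all successive quotients equal to $R$. The map $i_*$ respects these filtrations and induces the saturated maps above on the quotients. By the snake lemma, $i_*$ is saturated.

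*The map $p^*$.* The fibres of $p$ are flag varieties, so $Rp_*\mathcal O=\mathcal O$ and $p_*p^*=\mathrm{id}$. Hence $p^*$ is injective, and its cokernel is isomorphic to a direct summand of $K(\widetilde Z)$. The filtration above shows that $K(\widetilde Z)$ is torsion-free. ∎

**Lemma 3.** *We have $b_Ja_J=x_J$.*

*Proof.* First let $J=\{s\}$ with $s=s_\alpha$. The preimage under $p$ of the diagonal of $Z_{JJ}$ is the smooth irreducible variety $Y_J\times_{M_J}Y_J$. It contains $Z_s$ as an open subset, because $\mathfrak n\cap s\mathfrak n=\mathfrak n_J$, so it equals $C_s$. By (3) and Theorem A,
$$b_Ja_J=\Theta(1_J)=q[\mathcal O_{C_s}]e^\alpha=H_s-q^{-1}=x_J .$$

For general $J$, we compare the actions of the two sides on $K(M)=R$ by convolution. Put $d_J=\prod_{\alpha\in\Phi_J^+}(e^{-\alpha}-1)$. By (K1) and (K2), the element $b_Ja_J$ sends $f\in R$ to
$$q^{N_J}\,i_{J*}\,p_J^*\,p_{J*}\,i_J^*(e^{\omega_J}f)=\prod_{\alpha\in\Phi_J^+}(q-q^{-1}e^{-\alpha})\cdot\sum_{w\in W_J}w(f/d_J).$$
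Transport the action of $\mathcal H$ to $d_S^{-1}R$ by $f\mapsto f/d_S$, and call the result $\pi$. The group $W_J$ permutes $\Phi^+\setminus\Phi_J^+$, so it fixes $d_S/d_J$. Hence $\pi(e^\lambda)=e^\lambda$ and
$$\pi(b_Ja_J)=\Big(\prod_{\alpha\in\Phi_J^+}c_\alpha\Big)\sum_{w\in W_J}w,\qquad\text{where }\ c_\alpha=\frac{q-q^{-1}e^{-\alpha}}{e^{-\alpha}-1}. \tag{4}$$
In particular, the case already proved gives the Demazure–Lusztig operator
$$\pi(H_s)=q^{-1}+c_\alpha(1+s). \tag{5}$$

Thus each $\pi(h)$ has the form $\sum_wf_w\,w$ with $f_w\in\operatorname{Frac}R$. The $f_w$ are unique, by linear independence of the characters $\lambda\mapsto e^{w\lambda}$. Multiplying (5) along a reduced word gives
$$\pi(H_w)=\Big(\prod_{\alpha\in\Phi^+\setminus w\Phi^+}c_\alpha\Big)\,w+\big(\text{terms with }y<w\big).$$
This triangularity shows that $\pi$ is injective. It also shows that $\pi(x_J)=\sum_{w\in W_J}f_w\,w$ with $f_{w_J}=\prod_{\alpha\in\Phi_J^+}c_\alpha$.

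For $s\in J$, formulas (1) and (5) show that $\pi(x_J)$ has $1+s$ as a right factor. So $f_{ws}=f_w$, and all the $f_w$ with $w\in W_J$ equal $f_{w_J}$. By (4), $\pi(x_J)=\pi(b_Ja_J)$, and the lemma follows. ∎

## 4. Proof of Theorem 1

By Lemma 3 and (2),
$$\Theta_{JJ}(a_Jb_J)=x_J^2=\kappa_Jx_J=\Theta_{JJ}(\kappa_J1_J).$$
Since $\Theta_{JJ}$ is injective,
$$a_Jb_J=\kappa_J1_J. \tag{6}$$

*Part 1.* The map $\Theta_{J\emptyset}:m\mapsto b_Jm$ is an injective homomorphism of right $\mathcal H$-modules. It sends $a_J$ to $x_J$, so its image contains $x_J\mathcal H$. Conversely, for $m\in K_{J\emptyset}$, equation (6) gives
$$\kappa_J\,b_Jm=b_Ja_Jb_Jm=x_J\,b_Jm\in x_J\mathcal H .$$
By (2), $b_Jm\in x_J\mathcal H$. So $\Theta_{J\emptyset}$ is an isomorphism onto $x_J\mathcal H$, and its inverse is the required map. In particular, $a_J$ generates $K_{J\emptyset}$.

*Part 2.* If $\xi\in K_{IJ}$ acts as zero, then $\Theta(\xi)=b_I(\xi a_J)=0$, so $\xi=0$.

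Now let $f:K_{J\emptyset}\to K_{I\emptyset}$ be $\mathcal H$-linear. By (6), and because $b_Ja_J\in\mathcal H$,
$$\kappa_J\,b_If(a_J)=b_If(a_Jb_Ja_J)=b_If(a_J)\,b_Ja_J=\Theta_{IJ}\big(f(a_J)b_J\big).$$
By Lemma 2, there is $\xi\in K_{IJ}$ with $b_If(a_J)=b_I\xi a_J$. Since $\Theta_{I\emptyset}$ is injective, $f(a_J)=\xi a_J$. Since $a_J$ generates $K_{J\emptyset}$, the map $f$ is convolution with $\xi$.

Summing over $\gamma$ and $\nu$ gives the stated bijection, which is multiplicative because convolution is associative. Finally, the isomorphisms of Part 1 match $a_J$ with $x_J$ and $\xi a_J$ with $b_I\xi a_J$. This gives the formula in the theorem. ∎

## 5. The Lagrangian construction

Let $D_{IJ}$ be the set of minimal length representatives of $W_I\backslash W/W_J$. For $w\in D_{IJ}$, let $w^+$ be the longest element of $W_IwW_J$.

The part of $Z_{IJ}$ over the orbit of $(P_I,wP_J)$ is the vector bundle with fibre $\mathfrak n_I\cap w\mathfrak n_J$, which is the conormal bundle of that orbit. Let $C_{IJ}^w$ be its closure. These are the irreducible components of $Z_{IJ}$, all of dimension $\dim G/P_I+\dim G/P_J$. Their classes form a basis of the top Borel–Moore homology $L_{IJ}$ of $Z_{IJ}$ with integer coefficients. Since $Z_{IJ}$ has half the dimension of $M_I\times M_J$, convolution preserves top degree [CG, §2.7].

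Again, as in [LXY], we start from the classical theorem for $Z$.

**Theorem B** (Kashiwara–Tanisaki, Ginzburg; [KT], [CG, §3.4]). *There is a ring isomorphism $\mathbb ZW\cong L_{\emptyset\emptyset}$ under which $[C_w]\in w+\sum_{y<w}\mathbb Zy$ for $w\in W$, and $[C_s]=s-1$ for $s\in S$.*

(In [CG], the element $w$ goes to the specialization of a graph, which is an effective cycle $[C_w]+\sum_{y<w}n_{yw}[C_y]$. The class $[C_s]^2$ is supported on $C_s$, so $s^2=1$ forces $n_{1s}=1$.)

In this section put
$$x_J=\sum_{w\in W_J}(-1)^{\ell(w)-N_J}w,\qquad a_J=[Y_J]\in L_{J\emptyset},\qquad b_J=[Y_J]\in L_{\emptyset J}.$$
The standard basis $\{\phi^y_{IJ}:y\in D_{IJ}\}$ of $\operatorname{Hom}_{\mathbb ZW}(x_J\mathbb ZW,x_I\mathbb ZW)$ is defined by
$$\phi_{IJ}^y(x_J)=\sum_{v\in W_IyW_J}(-1)^{\ell(v)-\ell(y^+)}v .$$

**Theorem 4.** *Theorem 1 holds with $A$, $\mathcal H$, $K_{IJ}$ replaced by $\mathbb Z$, $\mathbb ZW$, $L_{IJ}$. The resulting algebra isomorphism satisfies*
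$$[C_{IJ}^w]\longmapsto\phi^w_{IJ}+\sum_{y<w}m^{IJ}_{yw}\,\phi^y_{IJ},$$
*where the integer $m^{IJ}_{yw}$ is the coefficient of $y^+$ in $[C_{w^+}]\in\mathbb ZW$. Moreover, $m^{IJ}_{yw}=m^{JI}_{y^{-1}w^{-1}}$.*

Tensoring with $\mathbb Q$ gives [LXY, Theorem 3.11].

*Proof.* Put $\Theta(\xi)=b_I\xi a_J$ as before.

*The analogue of Lemma 2.* The maps $p_I,p_J$ are smooth, so the intersections defining $\Theta[C^w_{IJ}]$ are generically transverse. The maps $i_I,i_J$ are embeddings, so $\Theta[C^w_{IJ}]=[p^{-1}C^w_{IJ}]$.

The variety $p^{-1}C^w_{IJ}$ is irreducible of dimension $2\dim G/B$, so it is a component of $Z$. Its generic point lies over the open orbit in $\bigsqcup_{v\in W_IwW_J}O_v$, which is $O_{w^+}$. Hence
$$\Theta[C^w_{IJ}]=[C_{w^+}]. \tag{7}$$
So $\Theta$ maps a basis injectively into a basis, and is saturated.

*The analogue of Lemma 3.* By (7), $b_Ja_J=\Theta(1_J)=[C_{w_J}]$. For $J=\{s\}$ this equals $s-1=x_J$. The derivation of (6) then gives $a_{\{s\}}b_{\{s\}}=-2$. So $a_{\{s\}}(s-1)=-2a_{\{s\}}$, that is, $a_{\{s\}}s=-a_{\{s\}}$.

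Now let $J$ be arbitrary and let $s\in J$. Since $w_J$ is the longer element of $\{w_J,w_Js\}$, formula (7) gives $[C_{w_J}]\in L_{\emptyset\{s\}}\,a_{\{s\}}$. Hence $[C_{w_J}]s=-[C_{w_J}]$. By Theorem B, $[C_{w_J}]$ lies in $\mathbb ZW_J$ and has coefficient $1$ at $w_J$. Therefore $[C_{w_J}]=x_J$.

Section 4 used only associativity, the two lemmas and (2). Statement (2) holds here with $\kappa_J=(-1)^{N_J}|W_J|$. So Section 4 applies word for word and proves the first assertion.

*The coefficients.* By (7), the homomorphism attached to $[C^w_{IJ}]$ sends $x_J$ to $[C_{w^+}]$. Its coefficient at $\phi^y_{IJ}$ is therefore the coefficient of $y^+$ in $[C_{w^+}]$. By Theorem B, this is $1$ for $y=w$ and vanishes unless $y^+\le w^+$. That inequality implies $y\le w$, because passing to minimal coset representatives, on either side, preserves the Bruhat order [BB, Proposition 2.5.1].

Finally, exchanging the two factors of $Z$ induces an anti-automorphism of $\mathbb ZW$ that sends $[C_v]$ to $[C_{v^{-1}}]$. It fixes each $s=[C_s]+1$, so it is the map $v\mapsto v^{-1}$. Hence the coefficient of $y^+$ in $[C_{w^+}]$ equals that of $(y^+)^{-1}$ in $[C_{(w^+)^{-1}}]$. This is the stated symmetry. ∎

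## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[CD] H. Chen and G. Dhillon, *A Langlands dual realization of coherent sheaves on the nilpotent cone*, arXiv:2310.10539.

[CG] N. Chriss and V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

[DR1] J. M. Douglass and G. Röhrle, *Homology of generalized Steinberg varieties and Weyl group invariants*, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0505567.

[DR2] J. M. Douglass and G. Röhrle, *Equivariant K-theory of generalized Steinberg varieties*, arXiv:1302.4530.

[G] V. Ginzburg, *Lagrangian construction of the enveloping algebra $U(\mathfrak{sl}_n)$*, C. R. Acad. Sci. Paris Sér. I 312 (1991).

[GV] V. Ginzburg and E. Vasserot, *Langlands reciprocity for affine quantum groups of type $A_n$*, Internat. Math. Res. Notices (1993).

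[KL] D. Kazhdan and G. Lusztig, *Proof of the Deligne–Langlands conjecture for Hecke algebras*, Invent. Math. 87 (1987).

[KT] M. Kashiwara and T. Tanisaki, *The characteristic cycles of holonomic systems on a flag manifold*, Invent. Math. 77 (1984).

[LXY] L. Luo, Z. Xu and Y. Yang, *Geometric construction of Schur algebras*, arXiv:2411.18273.

[LXY2] L. Luo, Z. Xu and Y. Yang, *K-theoretic construction of affine quantum Schur algebras and iquantum groups with unequal parameters*, arXiv:2606.15722.

[M] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge University Press, 2003.

[MS] V. Miemietz and C. Stroppel, *Affine quiver Schur algebras and $p$-adic $GL_n$*, Selecta Math. 25 (2019).

[V] E. Vasserot, *Affine quantum groups and equivariant K-theory*, Transform. Groups 3 (1998).
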